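\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{The rate of Muller's ratchet under a distribution of mutational effects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study an asexual Wright--Fisher population of size $N$ in which deleterious mutations have random effects. The mutation law is fixed, and mutations of effect at most $x$ occur at a rate asymptotic to $ax^\beta$ as $x\downarrow0$. We find the long-run rate of loss of log-fitness as $N\to\infty$. For $\beta<1$ it is asymptotic to an explicit multiple of $(\log N)^{-(1+\beta)/(1-\beta)}$. For $\beta=1$ it is $N^{-2/(1+a)+o(1)}$. For $\beta>1$ it is asymptotic to an explicit multiple of $N^{-1-\beta}$, the one predicted by the theory of background selection.
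\end{abstract}

\section{Introduction}

A finite population that reproduces without recombination loses its fittest genotype from time to time, and deleterious mutation cannot restore it. This is Muller's ratchet \cite{Mul}. In the classical model of Haigh \cite{Hai}, all mutations have the same effect. Real effects range over many orders of magnitude and are often fitted by gamma laws with shape below one \cite{EK}. This paper determines how fast a large population then loses fitness.

Let $\mu(ds)$ be the rate, per birth, of mutations that lower log-fitness by $s$, and suppose that $\mu(0,x]\sim ax^\beta$ near zero. If mutations did not interfere with each other, Kimura's fixation formula \cite{Kim62} would give the rate of loss $V(2N)$, where
\begin{equation}\label{V}
V(\gamma)=\int s\,\frac{\gamma s}{e^{\gamma s}-1}\,\mu(ds)\sim a\beta\,\Gamma(\beta+2)\zeta(\beta+2)\,\gamma^{-1-\beta},\qquad\gamma\to\infty .
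\end{equation}
Calculations of this kind underlie the nearly neutral models of Ohta \cite{Oht}, with $\beta=1$, and Kimura \cite{Kim79}, with $\beta\le1$. The theory of background selection \cite{CMC,Cha} allows for linkage by replacing $N$ with
\begin{equation}\label{Ne}
N_e=Ne^{-\theta},\qquad \theta=\int\frac{\mu(ds)}{1-e^{-s}} .
\end{equation}
However, $\theta=\infty$ when $\beta\le1$, so this theory makes no prediction for the laws most often used. Interference among mutations of unequal effects has been explored by simulation and approximation, for example in \cite{But,SB,KC,GWND}.

For equal effects, there are heuristic formulae for the rate by Rouzine, Wakeley and Coffin \cite{RWC}, Rouzine, Brunet and Wilke \cite{RBW}, Etheridge, Pfaffelhuber and Wakolbinger \cite{EPW}, and Neher and Shraiman \cite{NS}. Variation in effects is explicitly left open in \cite[Section 2.1]{RBW}. Melissa, Good, Fisher and Desai \cite{MGFD} developed a non-rigorous travelling-wave theory for general laws, which is the closest precursor of our case $\beta<1$. Rigorous work on the classical ratchet treats finiteness of the click time \cite{AP}, quasi-stationarity \cite{MPV} and small-noise expansions at fixed times \cite{HPW}. Click rates are known when proportional selection is replaced by tournament selection; see \cite{ISW}. All these rigorous results assume equal effects.

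Theorem \ref{main} gives the rate for every $\beta>0$. It proves the background selection formula $V(2N_e)$ for $\beta>1$, and shows that even the order $N^{-1-\beta}$ is wrong for $\beta\le1$. We obtain the exact constant for $\beta\ne1$, and only the exponent for $\beta=1$. We know of no earlier proof of any of the three cases.

The method comes from the central limit theorem of Fan, Hamza, Jagers and Klebaner \cite{FHJK} for age-structured populations. They freeze a terminal time and test the measure-valued evolution equation against a function transported backwards from it. This removes an unbounded operator, the derivative in age, and leaves a martingale to estimate. Here the operator to be removed is selection, and the transported functions are exponentials. For $\beta\le1$ sampling noise is not a small perturbation, and two further steps are needed. The lower bound uses the sign of the bias that sampling creates in ratios of transported integrals. The upper bound combines three terminal times into one bounded test function.

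Section 2 describes the model and its evolution equation, and Section 3 states the result. Section 4 proves the propositions of Section 2. The theorem is proved in Section 5 for $\beta\le1$ and in Section 6 for $\beta>1$. Section 7 gives examples.

We write $(f,\nu)=\int f\,d\nu$, and $\nu^{(r)}$ for the probability measure proportional to $e^{-rx}\nu(dx)$. The positive constants $c$ and $C$ may change between occurrences and do not depend on $N$ or on the initial state. An event is \emph{negligible} if its probability is at most $\exp(-N^c)$ for large $N$. Asymptotic estimates are for sufficiently large $N$.

\section{The model and its transported test functions}

Let $\mu$ be a measure on $(0,\infty)$ with finite total mass $\lambda$ and finite first moment. There are $N\ge3$ individuals in each generation. An individual with \emph{load} $x$ has fitness $e^{-x}$. Each child independently chooses a parent with probability proportional to fitness and acquires new mutations, whose effects form a Poisson process with intensity $\mu$. Its load is that of its parent plus the sum $\xi$ of these effects. Haigh's model is the case where $\mu$ has one atom.

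Let $X_n$ be the empirical distribution of loads in generation $n$, let $K_n$ be the least load, and let $\F_n$ be the history up to that generation. Given $\F_n$, the next loads are independent with common law $\nu_n$, the convolution of $X_n^{(1)}$ with the law of $\xi$. The mean fitness is $e^{-w_n}=(e^{-x},X_n)$, and
\[
K_n\le w_n\le K_n+\log N .
\]
The dynamics commute with adding a constant to all loads. The \emph{shape} is $X_n$ translated by $-K_n$.

\begin{proposition}\label{exist}
The shape has a unique stationary law, under which the shapes and the increments of $K_n$ form an ergodic sequence. From any initial state, $K_n/n$ and $w_n/n$ converge almost surely to the stationary mean $v_N$ of $K_1-K_0$. Moreover,
\begin{equation}\label{jump}
\P(K_{n+1}-K_n>y\mid\F_n)\le\Big(\frac{\log N+\E\xi}{y}\Big)^N .
\end{equation}
\end{proposition}

The number $v_N$ is the rate of the ratchet. To obtain a linear equation we pass to unnormalised measures, as is usual for Feynman--Kac particle systems \cite{DM}. Choose $R_0>0$ and put
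\[
R_{n+1}=R_ne^{-w_n},\qquad Z_n=R_nX_n,\qquad Qf(x)=e^{-x}\,\E f(x+\xi).
\]
Note that $R_{n+1}$ is $\F_n$-measurable. Let $\psi(r)=\int(1-e^{-rs})\mu(ds)$, so that $\E e^{-r\xi}=e^{-\psi(r)}$. The function $\psi$ is increasing, concave and at most $\lambda$. For integers $r\ge0$ define
\[
\Psi(r)=\sum_{j=0}^{r-1}\psi(j),\qquad H(r)=r\psi(r)-\Psi(r),\qquad \varphi_r(x)=e^{-rx-\Psi(r)} .
\]

\begin{proposition}\label{evol}
We have $\E[(f,Z_{n+1})\mid\F_n]=(Qf,Z_n)$ and $Q\varphi_r=\varphi_{r+1}$. Hence, for fixed $m$, the sequence $(\varphi_{m-n},Z_n)$, $n\le m$, is a martingale ending at $R_m$. If $\gamma>0$ and $\gamma R_{n+1}\|f\|_\infty/N\le\eta\le1$, then
\begin{equation}\label{expo}
\E\big[e^{-\gamma(f,Z_{n+1})}\mid\F_n\big]\le\exp\{-\gamma(Qf-\eta Q|f|,Z_n)\}.
\end{equation}
\end{proposition}

The next proposition says that sampling shifts every tilted law towards higher loads. It is related to the argument of Comets and Yoshida \cite{CY} for monotonicity in temperature of directed polymers. Put
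\[
m_n(r)=(x,X_n^{(r)}),\qquad \chi_n(r)=\frac{(e^{-2rx},\nu_n)}{(e^{-rx},\nu_n)^2}.
\]
By log-convexity of Laplace transforms, $m_n$ is nonincreasing and $\chi_n\ge1$ is nondecreasing.

\begin{proposition}\label{bias}
For $r,\rho\ge0$,
\begin{equation}\label{ratio}
\E\big[(e^{-\rho x},X_{n+1}^{(r)})\mid\F_n\big]\le e^{\psi(r)-\psi(r+\rho)}\,(e^{-\rho x},X_n^{(r+1)}).
\end{equation}
Also $\E[m_{n+1}(r)\mid\F_n]=m_n(r+1)+\psi'(r)+b_n(r)$, where
\begin{equation}\label{b}
b_n(r)\ge\frac{\chi_n(r)}{(1+e^\lambda)^2N}\,\big(m_n(r+1)-m_n(2r+1)\big)\ge0 .
\end{equation}
\end{proposition}

\section{A limit theorem for the rate}

From now on $\mu$ is fixed and satisfies
\begin{enumerate}
\item[(A)] $\mu(0,x]\sim ax^\beta$ as $x\downarrow0$, for some $a,\beta>0$.
\end{enumerate}
No density is required. Put $B=a\beta\,\Gamma(1+\beta)$. Integration by parts and dominated convergence give \eqref{V} and $\psi'(r)\sim Br^{-1-\beta}$. Since $H(r)-H(r-1)=r(\psi(r)-\psi(r-1))$,
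\begin{equation}\label{H}
H(r)\sim\sum_{j=1}^r j\psi'(j)\sim
\begin{cases}Br^{1-\beta}/(1-\beta),&\beta<1,\\ a\log r,&\beta=1.\end{cases}
\end{equation}

\begin{theorem}\label{main}
Under {\rm(A)}, the following hold as $N\to\infty$.
\begin{enumerate}
\item[(i)] If $\beta<1$, then
\[
v_N\sim B^{2/(1-\beta)}\Big(\frac{1+\beta}{2(1-\beta)\log N}\Big)^{(1+\beta)/(1-\beta)} .
\]
\item[(ii)] If $\beta=1$, then $v_N=N^{-2/(1+a)+o(1)}$.
\item[(iii)] If $\beta>1$, then, with $N_e$ as in \eqref{Ne},
\[
v_N\sim a\beta\,\Gamma(\beta+2)\zeta(\beta+2)\,(2N_e)^{-1-\beta}.
\]
\end{enumerate}
\end{theorem}

In (i) and (ii) only the behaviour of $\mu$ near zero matters. In (iii) all of $\mu$ enters, through $\theta$. For the proof of (i), define $u=u_N$ by
\begin{equation}\label{u}
\frac{1+\beta}{2(1-\beta)}\,Bu^{1-\beta}=\log N .
\end{equation}
The assertion is then $v_N\sim Bu^{-1-\beta}$.

\section{Proofs of Propositions 1, 2 and 3}

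\begin{proof}[Proof of Proposition \ref{exist}]
The load of a child exceeds $K_n$ by a nonnegative amount with mean $m_n(1)-K_n+\E\xi$. Since $m_n(1)\le\int_0^1m_n(r)dr=w_n$, this mean is at most $\log N+\E\xi$. Markov's inequality and independence of the children give \eqref{jump}.

With probability at least $(e^{-\lambda}/N)^N$, all children are unmutated copies of a fittest parent. Thus the shape reaches $\delta_0$ in one step with probability bounded below over all states. The remaining claims follow by regeneration at these visits.
\end{proof}

\begin{proof}[Proof of Proposition \ref{evol}]
By definition, $R_{n+1}(f,\nu_n)=(Qf,Z_n)$ and $Q\varphi_r=e^{-x-\psi(r)}\varphi_r$. The left side of \eqref{expo} equals $(e^{-\gamma R_{n+1}f/N},\nu_n)^N$. Now use $e^{-z}\le1-z+z^2$ for $|z|\le1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bias}]
Condition on $\F_n$, write $\nu=\nu_n$, and let $x_1,\dots,x_N$ be the new loads. Put
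\[
\omega(x)=\frac{e^{-rx}}{N(e^{-rx},\nu)},\qquad S=\sum_{i=2}^N\omega(x_i),\qquad g(z)=\E\frac1{z+S}.
\]
By symmetry, $\E(f,X_{n+1}^{(r)})=(f\,g(\omega),\nu^{(r)})$. Taking $f=1$ shows that $g(\omega)$ has mean one under $\nu^{(r)}$. Therefore
\[
\E(f,X_{n+1}^{(r)})=(f,\nu^{(r)})+\operatorname{Cov}_{\nu^{(r)}}(f,g(\omega)).
\]
The function $g(\omega(x))$ is nondecreasing in $x$. By Chebyshev's association inequality, the covariance is nonpositive for $f=e^{-\rho x}$. The law $\nu^{(r)}$ is the convolution of $X_n^{(r+1)}$ with the tilted law of $\xi$, so \eqref{ratio} follows. The same convolution gives $(x,\nu^{(r)})=m_n(r+1)+\psi'(r)$.

Since $\nu\{K_n\}\ge e^{-\lambda}/N$, we have $\omega\le e^\lambda$ on the support of $\nu$. Since $\E S\le1$, Jensen's inequality gives $-g'(z)\ge c_*:=(1+e^\lambda)^{-2}$ for $z\le e^\lambda$. Hence $g(\omega)+c_*\omega$ is still nondecreasing in $x$, and
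\[
b_n(r)\ge-c_*\operatorname{Cov}_{\nu^{(r)}}(x,\omega)=\frac{c_*\chi_n(r)}N\big((x,\nu^{(r)})-(x,\nu^{(2r)})\big).
\]
As $\psi'(r)\ge\psi'(2r)$, this proves \eqref{b}.
\end{proof}

\section{Proof of the theorem for $\beta\le1$}

\subsection{Lower bounds}

Take the shape stationary and $K_0=0$. Put $d_n(r)=m_n(r)-m_n(r+1)\ge0$. Then
\begin{equation}\label{budget}
\sum_{r\ge1}r\,d_n(r)=\sum_{r\ge1}(m_n(r)-K_n)\le\int_0^\infty(m_n(r)-K_n)\,dr=-\log X_n\{K_n\}\le\log N .
\end{equation}
For $r\ge1$, the sequence $m_n(r)-K_n$ is bounded and stationary, so $m_n(r)$ has mean increment $v_N$. Proposition \ref{bias} gives
\begin{equation}\label{ident}
\psi'(r)-v_N=\E[d_n(r)-b_n(r)].
\end{equation}
Multiplying by $r$ and summing, we obtain, for every integer $t\ge1$,
\[
\frac{t(t+1)}2\,v_N\ge\sum_{r=1}^tr\psi'(r)-\log N .
\]
For $\beta<1$, take $t=\lfloor u\rfloor$. Then \eqref{H} and \eqref{u} give $v_N\ge(1-o(1))Bu^{-1-\beta}$.

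Now let $\beta=1$. Fix $\varepsilon>0$ and put $\rho=\lceil N^{1/(1+a)}\rceil$. We may suppose that $v_N\le\rho^{-2}$. Iterating \eqref{ratio} with $r=0,\dots,\rho-1$ yields, for $n=\rho-1$,
\[
\E(e^{-\rho x},\nu_n)=\E(e^{-\rho x},X_\rho)\le e^{-H(\rho)}=\rho^{-a+o(1)} .
\]
Let $l(r)=-\log(e^{-r(x-K_n)},\nu_n)$, which lies in $[0,\lambda+\log N]$. Since $\E[\rho K_n]\le1$, Markov's inequality shows that $e^{l(\rho)}\ge N^{1-\varepsilon}/\rho$ with probability $1-o(1)$.

For $t\ge\rho$, put $z=\log\chi_n(t)\ge0$. For $r\le t$ we have $2l(r)-l(2r)\le z$, that is, $l(2r)-z\ge2(l(r)-z)$. Repeated doubling from $r=\rho$ gives $l(\rho)-z\le(\lambda+\log N)\rho/t$. Consequently, with probability $1-o(1)$,
\begin{equation}\label{chi}
\chi_n(t)\ge N^{1-\varepsilon}/(2\rho)\qquad\text{for all }t\ge\rho N^\varepsilon .
\end{equation}

By \eqref{budget} and the pigeonhole principle, there is an integer $r_0\in[\rho N^{2\varepsilon},\rho N^{3\varepsilon}]$ with
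\[
\E\sum_{r_0\le j<2r_0}j\,d_n(j)\le C/\varepsilon .
\]
Let $r_1=\lfloor\rho N^{4\varepsilon}\rfloor$. The difference in \eqref{b} equals $\sum_{j=r+1}^{2r}d_n(j)$. For $2r_0\le j\le r_1$, the integers $r\in[j/2,j-1]$ lie in $[r_0,r_1]$ and have sum at least $j^2/6$. On the event \eqref{chi}, therefore,
\[
\sum_{r=r_0}^{r_1}r\,b_n(r)\ge\frac{c}{\rho N^{\varepsilon}}\sum_{j=2r_0}^{r_1}j^2d_n(j)\ge\sum_{j=2r_0}^{r_1}j\,d_n(j).
\]
Off that event we use $b_n\ge0$ and \eqref{budget}. Then \eqref{ident} gives
\[
\sum_{r=r_0}^{r_1}r(\psi'(r)-v_N)\le C/\varepsilon+o(\log N).
\]
The left side is at least $(a\varepsilon-o(1))\log N-v_Nr_1^2$. Hence $v_N\ge r_1^{-2}\ge N^{-2/(1+a)-9\varepsilon}$, which is the lower bound in (ii).

\subsection{A general upper bound}

Fix an integer $k\ge2$. For an integer $\rho\ge1$, which may depend on $N$, put
\[
U=k\rho,\qquad v=\psi'(U-\rho)+\rho^{-2}\log(64(k+2)).
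\]
Let $L\ge1$ be such that, for $0\le r\le U$, $0\le\Delta\le(1+\lambda)/\rho$ and $y>0$,
\begin{equation}\label{L}
\E\big[e^{-r(\xi-\Delta-y)^+}-e^{-r(\xi-\Delta)^+}\big]\le L(y\wedge1).
\end{equation}
The choice $L=U$ is always valid. If $\beta=1$, then $L$ can be chosen independently of $\rho$. Indeed, $\P(0<\xi\le x)\le\mu(0,x]\le Cx$, so for $r>0$ the left side of \eqref{L} is at most
\[
(1\wedge ry)\,\E\big[e^{-r(\xi-\Delta-y)^+};\xi>0\big]\le C(1\wedge ry)(\Delta+y+1/r)\le Cy(r\Delta+2).
\]

\begin{proposition}\label{upper}
Suppose that, for some $\varepsilon\in(0,1)$ and all large $N$,
\begin{equation}\label{cond}
\max_{\rho\le t\le U+2\rho}\Big(H(t)-\frac{vt^2}2\Big)+\log U+6kv\rho^2+(k+1)\log L\le(1-\varepsilon)\log N .
\end{equation}
Then $v_N\le v+\exp(-N^{\varepsilon/2})$ for all large $N$.
\end{proposition}

This completes (i) and (ii), as follows. For $\beta<1$, fix $\eta\in(0,1)$ and take $\rho=\lfloor(1-\eta)u/(k-1)\rfloor$ and $L=U$. Then $v\sim B((1-\eta)u)^{-1-\beta}$. By \eqref{H}, the maximum in \eqref{cond} is at most $((1-\eta)^{1-\beta}+o(1))\log N$. Also $\log U=o(\log N)$, and $6kv\rho^2\le(C/k)\log N$ for large $N$, with $C$ independent of $k$. So \eqref{cond} holds for a large fixed $k$. Let $\eta\downarrow0$.

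For $\beta=1$, take $\varepsilon<1/2$, $k=2$, $L$ constant and $\rho=\lfloor N^{(1-2\varepsilon)/(1+a)}\rfloor$. Then $v=O(\rho^{-2})$, and the left side of \eqref{cond} is at most $(1+a+o(1))\log\rho$. Let $\varepsilon\downarrow0$.

To prove Proposition \ref{upper}, we show that $\log R_n$ is almost never touched from above by a parabola with second derivative $-v$.

\subsection{Bounded test functions}

Set
\[
\alpha=\frac{e^{v\rho^2/2}}{16}=\frac{\sqrt{k+2}}2\,e^{\rho^2\psi'(U-\rho)/2}\ge1,\qquad \kappa=\frac1{6e^\lambda(k+2)\alpha L}.
\]
Write $A(t)=\Psi(t+\rho)-\Psi(t)$. This is increasing in $t$, and $\varphi_{t+\rho}/\varphi_t=e^{-\rho x-A(t)}$. For $t\ge0$ let
\[
h_t(x)=\sup_{y\ge x}\,(\varphi_t-\kappa\varphi_{t+\rho})(y).
\]
Differences of two exponentials are the classical subsolutions for fronts of Fisher--KPP type. For $t<0$ put $\varphi_t=h_t=0$.

We have $h_0=1$. Since $Q$ is positive and preserves the class of nonnegative nonincreasing functions,
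\begin{equation}\label{sub}
Qh_t\ge h_{t+1},\qquad t\ge0 .
\end{equation}
For $t\ge1$, the function $\varphi_t-\kappa\varphi_{t+\rho}$ increases up to the point $x_t$ given by
\[
e^{-\rho x_t}=\frac{t\,e^{A(t)}}{\kappa(t+\rho)},
\]
and decreases after it. This formula gives $0\le x_t-x_{t+1}\le(1+\lambda)/\rho$. For $1\le t\le U+\rho$ it also gives
\begin{gather}
\frac{\varphi_t}{k+2}\le h_t\le\varphi_t\quad\text{on }[x_t,\infty),\label{right}\\
\varphi_{j+\rho}\ge\frac{\varphi_j}{2\kappa}\quad\text{on }(-\infty,x_t],\qquad\text{if }t\ge\rho\text{ and }0\le j\le t,\label{left}\\
\|h_t\|_\infty\le\varphi_t(x_t)\le\kappa^{-t/\rho}e^{t\psi(t+\rho)-\Psi(t)}\le\kappa^{-k-1}e^{H(t+\rho)}.\label{norm}
\end{gather}

For $-\rho\le r<0$ put $f_r=\alpha h_{r+\rho}$. For $0\le r\le U$ put
\[
g_r=\alpha\varphi_{r-\rho}-\varphi_r+\alpha(\varphi_{r+\rho}-\kappa\varphi_{r+2\rho}),\qquad f_r(x)=g_r(x\vee x_{r+\rho}).
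\]
Finally, let $\bar h_r=h_{r-\rho}+h_r+h_{r+\rho}$.

\begin{lemma}\label{test}
The functions $f_r$ have the following properties.
\begin{enumerate}
\item[(a)] $f_U\ge0$.
\item[(b)] $|f_r|\le3\alpha(k+2)\bar h_r$ for $-\rho\le r\le U$.
\item[(c)] $Qf_r\ge f_{r+1}+\one_{\{r+1=0\}}-\alpha\one_{\{r+1=\rho\}}$ for $-\rho\le r<U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Concavity of $\psi$ gives $A(U)-A(U-\rho)\le\rho^2\psi'(U-\rho)$. On $[x_{U+\rho},\infty)$, inequality \eqref{right} and the arithmetic--geometric mean inequality give
\[
g_U+\varphi_U\ge\alpha\varphi_{U-\rho}+\frac{\alpha\varphi_{U+\rho}}{k+2}\ge\frac{2\alpha}{\sqrt{k+2}}\,e^{-(A(U)-A(U-\rho))/2}\varphi_U\ge\varphi_U .
\]

(b) Only $r\ge0$ needs proof. Where $\varphi_t\ge\varphi_{t+\rho}$, we have $h_t\ge\varphi_t/2$. Thus $\varphi_t\le2h_t+\varphi_{t+\rho}$ everywhere. With \eqref{right}, this bounds each of $\varphi_{r-\rho}$, $\varphi_r$ and $\varphi_{r+\rho}$ by $(k+2)\bar h_r$ on $[x_{r+\rho},\infty)$. So (b) holds there. It extends to the left because $\bar h_r$ is nonincreasing.

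(c) For $r<0$ this is \eqref{sub}. Let $r\ge0$. By \eqref{left}, $\varphi_r\ge\alpha\varphi_{r-\rho}$ on $(-\infty,x_{r+\rho}]$. Hence $\alpha\varphi_{r-\rho}-\varphi_r$ is nondecreasing on that half-line, and so is $g_r$. Thus $f_r\ge g_r$ everywhere, and
\[
Qf_r\ge Qg_r=g_{r+1}-\alpha\one_{\{r+1=\rho\}} .
\]
This proves (c) on $[z,\infty)$, where $z=x_{r+\rho+1}$.

It remains to show that $Qf_r(z-y)\ge M:=Qg_r(z)$ for $y>0$. By \eqref{right} and \eqref{left},
\[
M\ge\Big(\frac{\alpha}{2\kappa(k+2)}-1\Big)\varphi_{r+1}(z)\ge2e^\lambda L\,\varphi_{r+1}(z)\ge2L\,e^{-z}\varphi_r(x_{r+\rho}).
\]
The function $f_r+\varphi_r(\cdot\vee x_{r+\rho})$ is nonincreasing. Applying \eqref{L} with $\Delta=x_{r+\rho}-z$, we obtain
\begin{align*}
e^{-y}Qf_r(z-y)=e^{-z}\,\E f_r(z-y+\xi)&\ge Qf_r(z)-e^{-z}\varphi_r(x_{r+\rho})L(y\wedge1)\\
&\ge M\big(1-\tfrac12(y\wedge1)\big)\ge Me^{-y}.\qedhere
\end{align*}
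\end{proof}

\subsection{Proof of Proposition \ref{upper}}

\begin{lemma}\label{touch}
Under \eqref{cond}, for any initial state and any $R_0>0$,
\[
\P\big(R_U\ge1\text{ and }R_{U+j}\le2e^{-vj^2/2}\text{ for all }|j|\le U\big)\le\exp(-cN^\varepsilon).
\]
\end{lemma}

\begin{proof}
Put $\vartheta=1/(32(U+\rho))$, $D=4\alpha(k+2)$ and $\tilde f_r=f_r+\vartheta(U-r)\bar h_r$. By Lemma \ref{test} and \eqref{sub}, we have $|\tilde f_r|\le D\bar h_r$ and
\begin{equation}\label{rec}
Q\tilde f_r-\frac\vartheta D\,Q|\tilde f_r|\ge\tilde f_{r+1}-e_{r+1},
\end{equation}
where $e_0=-1+\vartheta U$, $e_\rho=\alpha+\vartheta(U-\rho)$, and all other $e_r$ vanish.

By \eqref{norm}, $\|\tilde f_r\|_\infty\le3D\kappa^{-k-1}e^{H(r+2\rho)}$. Moreover,
\[
\log(D^2\kappa^{-k-1})\le\tfrac12(k+3)v\rho^2+(k+1)\log L+C,\qquad r^2\ge(r+2\rho)^2-4(k+2)\rho^2 .
\]
Condition \eqref{cond} therefore allows us to choose $\gamma=cN^\varepsilon$ so that
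\[
2e^{-vr^2/2}\,\gamma\|\tilde f_r\|_\infty/N\le\vartheta/D,\qquad-\rho\le r\le U.
\]
Let $I_n$ be the indicator that $R_m\le2e^{-v(m-U)^2/2}$ for all $m\le n$. It is predictable. By \eqref{expo} and \eqref{rec},
\[
I_n\exp\Big\{-\gamma\Big[(\tilde f_{U-n},Z_n)+\sum_{m<n}e_{U-m}R_m\Big]\Big\},\qquad0\le n\le U+\rho,
\]
is a supermartingale. Its initial value is at most one, because $\tilde f_U=f_U\ge0$. On the event in the lemma, the final value of the square bracket is at most
\[
\big(\alpha+\tfrac1{32}\big)(R_{U-\rho}+R_{U+\rho})-\tfrac{31}{32}R_U\le\tfrac38-\tfrac{31}{32}<-\tfrac12 .
\]
The event thus has probability at most $e^{-\gamma/2}$.
\end{proof}

Take the shape stationary, with $K_0=0$ and $R_0=1$. For $n\ge U$, let $E_n$ be the event that, for some real $x$,
\[
\log R_{n+j}\le\log R_n-xj-vj^2/2\qquad\text{for all }|j|\le U.
\]
The cases $j=\pm1$ force $w_{n-1}\le x\le w_n$.

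Condition \eqref{cond} implies $U\le N$. By \eqref{jump}, we have $0\le w_m\le N^2$ for all $m\le U$, except with probability $N2^{-N}$. Subtracting $x$ from all loads multiplies $R_m$ by $e^{xm}$. Approximate $x$ on a grid of mesh $1/(10N)$, and approximate the resulting value of $\log R_U$ from below on a grid of mesh $1/10$. Outside the exceptional event, $E_U$ is then covered by at most $N^7$ events of the form in Lemma \ref{touch}, each with a deterministic shift of loads and choice of $R_0$. Hence $\P(E_U)\le\exp(-cN^\varepsilon)$.

Suppose that $v_N>v$, and let $S_n=\log R_n+vn^2/2$. Almost surely $S_n\sim-(v_N-v)n^2/2$. The least concave majorant of $S$ has the same asymptotics, so its slope at $n$ is asymptotic to $-(v_N-v)n$. This slope changes only where the majorant meets $S$. At such a point $n\ge U$, the event $E_n$ occurs and the slope falls by at most
\[
2S_n-S_{n-1}-S_{n+1}\le w_n-w_{n-1}.
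\]
The ergodic theorem, the Cauchy--Schwarz inequality and \eqref{jump} now give
\[
v_N-v\le\E[(w_U-w_{U-1})^+;E_U]\le C\log N\;\P(E_U)^{1/2}.
\]
This proves Proposition \ref{upper}. \qed

\section{Proof of the theorem for $\beta>1$}

Now $\theta=\sum_{j\ge0}(\lambda-\psi(j))$ is finite. In this section we multiply $R_n$ and $Z_n$ by $e^{\lambda n}$, and $\varphi_r$ by $e^{\lambda r}$, keeping the same symbols. Then $(\varphi_{m-n},Z_n)$ is still a martingale, and
\[
\varphi_r(x)=G(r)e^{-rx},\qquad 1\le G(r)\uparrow e^\theta .
\]
Whenever we start the process, we take $K_0=0$ and $R_0=1$. Then $\varphi_r\le e^\theta$ on the population, and $Z_n\{0\}$ is a martingale.

We show that the individuals free of strong mutations form a Wright--Fisher population of size close to $N_e$, within which weak mutations hardly interfere.

\subsection{Reaching a good state}

If $W$ is binomial with parameters $n$ and $p\le1/2$, then
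\begin{equation}\label{sqrt}
\E\sqrt W\le\sqrt{np}\,\Big(1-\frac c{1+np}\Big).
\end{equation}
To see this, apply $\sqrt z=(1+z)/2-(\sqrt z-1)^2/2$ to $z=W/(np)$. If $np\le1$, then $\P(W=0)\ge c$. If $np>1$, then $\P(|W-np|\ge c\sqrt{np})\ge c$ by the Paley--Zygmund inequality.

Call a state \emph{good} if $X_n\{K_n\}\ge c_0$, with $c_0$ given by the next lemma.

\begin{lemma}\label{recover}
There is $c_0\in(0,e^{-\theta}/2)$ such that, from any state, a good state is reached within $N^2$ generations with probability at least $N^{-C}$.
\end{lemma}

\begin{proof}
Orthogonality of the increments of the martingale ending at $R_n$ gives $\E R_n^2\le e^{2\theta}(1+N^{-1}\sum_{m<n}\E R_m^2)$. Hence $\E R_n^2\le C_1e^{C_1n/N}$, with $C_1=e^{2\theta}$.

Let $Y_n=Z_n\{0\}$, so that $Y_n\le R_n$ and $\E Y_n\ge1/N$. Let $E$ be the event that $\nu_m\{0\}\le2c_0$ for all $m<n$. By \eqref{sqrt}, $\E[\sqrt{Y_n};E]\le\exp\{-cn/(1+2c_0N)\}$. If $c_0$ is small enough, H\"older's inequality gives
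\[
\E[Y_n;E]\le\E[\sqrt{Y_n};E]^{2/3}(\E Y_n^2)^{1/3}\le Ce^{-n/N}.
\]
Take $n=\lceil2N\log N\rceil$. Then $\E[Y_n;E^c]\ge1/(2N)$, and the Cauchy--Schwarz inequality gives $\P(E^c)\ge N^{-C}$. Once $\nu_m\{0\}>2c_0$, the next state is good with probability at least $1/2$.
\end{proof}

\subsection{The core}

Fix a small $\varepsilon>0$. Rounding times up to integers, put
\begin{gather*}
\ell=N^{-1+2\varepsilon},\qquad\delta=N^{-1+4\varepsilon},\qquad t_0=N^{1-3\varepsilon},\qquad t_1=N^{1-\varepsilon},\qquad t_2=N^{1+12\varepsilon},\\
T=N^{1+(23+4\beta)\varepsilon},\qquad T'=T+N^{1+14\varepsilon}.
\end{gather*}
A mutation is \emph{weak} if its effect is at most $\delta$. Let
\[
\lambda_\delta=\mu(0,\delta]=O(\delta^\beta),\qquad \iota=\int_{(0,\delta]}s\,\mu(ds)=O(\delta^{1+\beta}).
\]
Since $\beta>1$, we can take $\varepsilon$ so small that
\begin{equation}\label{small}
N\lambda_\delta\le N^{-5\varepsilon},\qquad NT\iota\to0,\qquad N^{8\varepsilon}T^2\iota^2=o(N^{-1-\beta}).
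\end{equation}

Start from a good state. The \emph{core} at time zero consists of the individuals with load at most $\ell$. At later times it consists of the children of core members whose new mutations are all weak. The \emph{type} of a core member is the load of its ancestor at time zero, together with the set of mutations acquired since. Let $N_n$ be the size of the core, $\Pi_n$ its distribution of types, and $y_n$ its mean load. The core obeys the following rule.
\begin{enumerate}
\item[($*$)] Given $\F_n$ and $N_{n+1}$, its new members independently choose parents from $\Pi_n^{(1)}$ and acquire Poisson mutations with intensity $\mu$ restricted to $(0,\delta]$.
\end{enumerate}

\begin{lemma}\label{core}
Outside a negligible event, $N_n\ge cN$ and $y_n\le2\ell$ for all $n\le T'$. Moreover, uniformly for $2t_1\le n\le T'$, we have $N_n=(1+o(1))N_e$, and all individuals outside the core have load above $\delta$.
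\end{lemma}

\begin{proof}
Let $\gamma=N^{1-\varepsilon}$, and suppose that $t=\gamma/N_{n+1}\le1$. Convexity of $z\mapsto\log(e^{zx},\Pi_n)$ gives $\log(e^{tx},\Pi_n^{(1)})\le ty_n$. By ($*$), the process $\exp(\gamma y_n-2\gamma\iota n)$, killed when $N_n<\gamma$, is a supermartingale. Since $y_0\le\ell$ and $\gamma\ell=N^\varepsilon$, it is negligible that $y_n$ exceeds $2\ell$ by time $T'$ and before this killing. It therefore suffices to prove the other assertions up to and including the first time that $y_n>2\ell$.

Put $Y_m=R_mN_m/N$. While $y_m\le2\ell$,
\begin{equation}\label{drift}
\E[Y_{m+1}\mid\F_m]=Y_me^{\lambda_\delta}(e^{-x},\Pi_m)=Y_m(1+O(\ell)).
\end{equation}
Fix $n\le T'$ and $r\le t_1$. For $n\le m\le n+r$, consider the martingale parts of $(\varphi_{n+r-m},Z_m)/R_n$, $Z_m\{0\}/R_n$ and $Y_m/R_n$. Stop them at the first $m$ with $R_{m+1}>2e^\theta R_n$. Revealing children one at a time gives at most $Nt_1$ increments, each bounded by $C/N$. By Azuma's inequality, outside a negligible event all these martingales move by at most $N^{-\varepsilon/3}$, for all $n$ and $r$. Since $R_{m+1}=(\varphi_1,Z_m)$, the stopping then does not occur, and
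\begin{equation}\label{forecast}
R_{n+r}/R_n=G(r)(e^{-rx},X_n)+o(1),\qquad r\le t_1 .
\end{equation}

Taking $n=0$ gives $c_0-o(1)\le Z_r\{0\}\le R_r\le e^\theta+o(1)$. Thus $N_r\ge c_1N$ for $r\le t_1$, with $c_1=c_0e^{-\theta}/2$. The descendants of individuals initially outside the core have expected $Z_{t_1}$-mass at most $e^{\theta-t_1\ell}$, while one individual has mass at least $c_0/(2N)$. Outside a negligible event, there are therefore no such descendants at time $t_1$. From then on, everyone outside the core has load above $\delta$.

Let $n\ge t_1$ and $N_n\ge c_1e^{-\theta}N/2$. Since $t_0\ell\to0$, equation \eqref{drift} gives $Y_{n+r}/R_n=N_n/N+o(1)$ for $r\le t_0$. Since also $t_0\delta\to\infty$, we have $(e^{-t_0x},X_n)=N_n/N+o(1)$. Dividing by \eqref{forecast} yields
\[
N_{n+r}/N\ge e^{-\theta}N_n/N-o(1)\quad(r\le t_0),\qquad N_{n+t_0}/N=e^{-\theta}+o(1).
\]
Use the first relation at $n=t_1$, and the second successively at every $n\ge t_1$.
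\end{proof}

To take expectations conveniently, we modify the core on a negligible event. At the first violation of the size bounds in Lemma \ref{core}, replace that size and all later sizes by $\lfloor N_e\rfloor$, and continue by rule ($*$). The size bounds then hold surely. Let $\sigma$ be the first time that $y_n>2\ell$. The event $\{\sigma\le T'\}$ is negligible. Before $\sigma$, a set of types with frequency $p$ is chosen as parent with probability at most $pe^{2\ell}$, by Jensen's inequality.

\begin{lemma}\label{mono}
Outside a negligible event, the core has a single type at some time in $[T,T']$.
\end{lemma}

\begin{proof}
It suffices to show that, from any time before $\sigma$, with probability at least $1/2$ either the core reaches a single type or $\sigma$ occurs within $2t_2$ generations. The interval $[T,T']$ allows $N^\varepsilon$ such attempts.

Let $\eta_m$ be the probability that two independent draws from $\Pi_m$ differ. Let $d_m$ be the total variation distance between $\Pi_m$ and $\Pi_m^{(1)}$. The two relative entropies between these laws add up to $y_m-(x,\Pi_m^{(1)})$. Pinsker's inequality and ($*$) thus give
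\begin{align*}
\E[y_{m+1}\mid\F_m]&\le y_m-4d_m^2+\iota,\\
\E[\eta_{m+1}\mid\F_m]&\le(1-1/N)\eta_m+2d_m+2\lambda_\delta .
\end{align*}
Summing over $t_2$ generations, we get $\sum\E d_m^2\le\ell$, and then
\[
t_2^{-1}\sum\E\eta_m\le N/t_2+2N\sqrt{\ell/t_2}+2N\lambda_\delta=O(N^{-5\varepsilon}).
\]
With probability $1-o(1)$, some type therefore reaches frequency at least $1-N^{-9\varepsilon/2}$.

From that time on, let $q_m$ be the total frequency of all other types. Before $\sigma$, a new member is of another type with probability at most $q_me^{2\ell}+\lambda_\delta$. While $1/N\le q_m\le N^{-4\varepsilon}$, both $\ell$ and $\lambda_\delta/q_m$ are $o(1/(Nq_m))$. So \eqref{sqrt} gives
\[
\E[\sqrt{q_{m+1}}\mid\F_m]\le\sqrt{q_m}\,\big(1-c/(Nq_m)\big)\le\sqrt{q_m}-c/N .
\]
Stop at $\sigma$ or on leaving this range. The expected duration is $o(N)$, and the probability of leaving upwards is at most $N^{-\varepsilon/4}$. Leaving downwards means that $q_m=0$.
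\end{proof}

\subsection{Fixation of weak mutations}

Let $\tau$ be the minimum of $\sigma$, $T'$ and the first time $n\ge T$ at which the core has a single type. Call a good state \emph{perfect} if all members of its core have the least load.

\begin{lemma}\label{fix}
Uniformly over perfect initial states, $\E y_\tau\sim T\,V(2N_e)$.
\end{lemma}

\begin{proof}
Here $y_0=0$, so $\E y_n\le n\iota$. The variable $y_\tau$ is the sum, over the mutations born in the core, of effect times frequency at $\tau$.

Consider one mutation, of effect $s\le\delta$, born at time $n\le\tau$. Let $p_m$ be its frequency in the core, so that $p_n=1/N_n$. Disregarding this mutation's own effect, take the mean load of its carriers and the mean load of its non-carriers, and let $z_m$ be their sum. An empty group contributes zero. By ($*$), the mean of $z_{m+1}$, given $\F_m$, $N_{m+1}$ and $p_{m+1}$, is at most $z_m+2\iota$.

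Let $p_m^*$ be the probability of choosing a carrier as parent, and put
\[
\tilde p_m=\frac{p_me^{-s}}{1-p_m+p_me^{-s}} .
\]
For $0<p_m<1$, the log-odds of $p_m^*$ and $\tilde p_m$ differ by at most $z_m$, by Jensen's inequality. Before $\sigma$ both probabilities are at most $2p_m$. Hence
\begin{equation}\label{inter}
|p_m^*-\tilde p_m|\le2p_mz_m .
\end{equation}

\emph{A rough bound.} Let $J(p)=\min\{1,2(1-e^{-N\delta p})\}$, so that $J(p)\ge p$. For $p_m\le1/2$ and $t=N\delta/N_{m+1}\in[\delta,C\delta]$, we have before $\sigma$
\[
p_m^*\le p_me^{2\ell}\le p_m(1+\delta/5)\le\frac{1-e^{-tp_m}}{1-e^{-t}} .
\]
The binomial generating function then gives $\E[e^{-N\delta p_{m+1}}\mid\F_m]\ge e^{-N\delta p_m}$. Also $J=1$ on $[1/2,1]$. Thus $J(p_m)$ is a supermartingale up to $\tau$, and so is $J(p_m)(z_m+2\iota(T'-m))$. It follows that
\begin{equation}\label{rough}
\E[p_\tau\mid\F_n]\le C\delta,\qquad\E\Big[\sum_{n\le m<\tau}p_mz_m\Bigm|\F_n\Big]\le C\delta T(z_n+\iota T).
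\end{equation}

\emph{A sharp bound.} Let $2t_1\le n\le T$, fix $\eta\in(0,1/4)$, and put
\[
\gamma_\pm=2(1\pm\eta)N_e,\qquad\pi_\pm(p)=\frac{e^{\gamma_\pm sp}-1}{e^{\gamma_\pm s}-1}.
\]
Suppose first that carriers are chosen with probability $\tilde p_m$. Write $\Lambda(z)=\log(1-p_m+p_me^z)$ and $t=\gamma_\pm s/N_{m+1}=2(1\pm\eta+o(1))s$. Then
\[
\log\E\big[e^{\gamma_\pm s(p_{m+1}-p_m)}\mid\F_m,N_{m+1}\big]=N_{m+1}\int_{-s}^{t-s}(\Lambda'(z)-p_m)\,dz .
\]
The integrand is $zp_m(1-p_m)(1+O(\delta))$. So $\pi_+(p_m)$ would have nonnegative drift and $\pi_-(p_m)$ nonpositive drift.

Both functions have Lipschitz constant at most $CN\delta$. By \eqref{inter}, using the true probability $p^*_m$ changes each drift by at most $CN\delta p_mz_m$. Therefore \eqref{rough} gives
\begin{equation}\label{sharp}
\E[\pi_+(p_\tau)\mid\F_n]\ge\pi_+(1/N_n)-\mathcal E,\qquad\E[\pi_-(p_\tau)\mid\F_n]\le\pi_-(1/N_n)+\mathcal E,
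\end{equation}
where $\mathcal E=CN\delta^2T(z_n+\iota T)$.

\emph{Summation.} By Lemmas \ref{core} and \ref{mono}, outside a negligible event $\tau\ge T$ and every $p_\tau$ is $0$ or $1$, so that $\pi_\pm(p_\tau)=p_\tau$. Negligible events contribute $O(e^{-N^c})$ to our sums, by the Cauchy--Schwarz inequality, since the number of mutations is dominated by a Poisson variable with mean $NT'\lambda$.

Given $\F_{n-1}$ and $N_n$, the effects born in the core at time $n$ have intensity $N_n\mu(ds)$ on $(0,\delta]$. By the Mecke formula, removing the distinguished mutation leaves a generation with law ($*$). The corresponding mean of $z_n$ is thus at most $2(y_{n-1}+\iota)$. The errors $\mathcal E$, multiplied by $s$ and summed over all mutations, have expectation at most
\[
C\cdot TN\iota\cdot N\delta^2T\cdot\iota T=CN^{8\varepsilon}T^3\iota^2=o(TN^{-1-\beta}),
\]
by \eqref{small}. By \eqref{rough}, mutations born before $2t_1$ or after $T$ contribute at most $CN^{1+14\varepsilon}\cdot N\iota\cdot\delta=O(TN^{-1-\beta-\varepsilon})$. Finally,
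\[
N_n\pi_\pm(1/N_n)=(1+O(\delta))\frac{\gamma_\pm s}{e^{\gamma_\pm s}-1},
\]
and effects $s>\delta$ contribute $O(e^{-N^c})$ to $V(\gamma_\pm)$. Summing \eqref{sharp} therefore gives
\[
(1-o(1))\,TV(\gamma_+)\le\E y_\tau\le(1+o(1))\,TV(\gamma_-).
\]
Let $\eta\downarrow0$ and use \eqref{V}.
\end{proof}

\subsection{Completion of the proof}

Begin an \emph{epoch} whenever the state is good and no epoch is in progress, with a newly defined core. The epoch fails and ends if a conclusion of Lemma \ref{core} is violated, or if $T'$ generations pass without success. It succeeds and ends at the first time in $[T,T']$ at which the core has a single type, if it has not failed by then. Failure is negligible, uniformly in the starting state.

At the end of a successful epoch, the core has frequency at least $c_0$ and common load $y_\tau\le2\ell$. All other loads exceed $\delta>3\ell$. So $K$ has increased by $y_\tau$, and the new state is perfect.

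After a failure, Lemma \ref{recover} bounds the wait for the next epoch by a variable with geometric tails and mean at most $N^C$. Hence the generations outside successful epochs begun in perfect states have upper density at most $e^{-N^c}$. By the Cauchy--Schwarz inequality, the ergodic theorem and \eqref{jump}, they contribute at most $Ce^{-N^c/2}\log N$ to $v_N$.

Successful epochs have length $(1+o(1))T$. For an epoch begun in a perfect state, the variable $y_\tau\one_{\{\text{success}\}}$ is bounded. By Lemma \ref{fix}, and the bound on negligible events in its proof, it has conditional mean $(1+o(1))TV(2N_e)$. The strong law for martingale differences gives $v_N\sim V(2N_e)$. By \eqref{V}, this is (iii). \qed

\section{Example: effects that are gamma distributed}

Suppose that mutations occur at rate $\lambda$ and that their effects are gamma distributed with shape $\beta$ and scale $s_0$. Then $a=\lambda/(\Gamma(1+\beta)s_0^\beta)$ and $B=\lambda\beta s_0^{-\beta}$.

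\subsection{Kimura's case}

For $\beta=1/2$, formula \eqref{V} would give a rate of order $N^{-3/2}$. The true rate is
\[
v_N\sim\frac{27\lambda^4}{128\,s_0^2(\log N)^3}.
\]
Asymptotically, squaring the population size slows the ratchet only by a factor of eight.

\subsection{Ohta's case}

For exponential effects with mean $s_0$,
\[
v_N=N^{-2s_0/(s_0+\lambda)+o(1)}.
\]
The exponent varies continuously with the ratio $\lambda/s_0$. It tends to the value $-2$ of \eqref{V} only as this ratio tends to zero.

\subsection{Shape two}

For $\beta=2$ we have $\theta=\lambda\sum_{j\ge0}(1+js_0)^{-2}$, and
\[
v_N\sim\frac{\pi^4\lambda\,e^{3\theta}}{120\,s_0^2N^3}.
\]
Here linkage leaves the order unchanged and multiplies the rate by $e^{3\theta}$.

\end{document}
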